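\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\begin{document}

\title{Guaranteeing the lifetime of a modular quantum memory under correlated cosmic ray-like events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cosmic ray-like event can erase every qubit on a superconducting chip. Dividing a processor into modules confines most such events, but a recent experiment found that about $2\%$ of the events in one module also appear in a second module, and about $40\%$ in the shared router. Existing lifetime estimates for distributed codes leave out these coincidences. Here, we determine exactly the longest memory lifetime that can be guaranteed from upper bounds on any set of coincidence rates, with no other assumption about correlations between modules. The optimum is given by a linear program. It is reached by drawing an erasure code at random, and no protocol, even an adaptive one, can exceed it. We solve the program in closed form for uniform bounds on coincidences of any order. For $2\%$ pair coincidences, seven modules guarantee a $21$-fold increase in lifetime, compared with $7$-fold for the previously proposed seven-module code and at most $16.7$-fold for any fixed code; the limit for many modules is $25$-fold. Correlations with the router need not be known, as they affect the guarantee only through the total event rate. These results turn coincidence measurements into tight guarantees for modular quantum memories.
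\end{abstract}

\maketitle

\section{Introduction}
Quantum error correction (QEC) relies on errors that affect only a few qubits at a time. In superconducting processors this condition is broken by cosmic ray-like (CRL) events, in which energy deposited in the substrate disturbs a whole chip~\cite{Wilen2021,McEwen2022}. Engineering the superconducting gap suppresses the resulting energy decay~\cite{McEwen2024}, although correlated phase errors remain~\cite{Kurilovich2026}.

Modular processors offer another line of defense. Wu \emph{et al.}~\cite{Wu2025} monitored two flip-chip modules on a common motherboard, and found that at least $85\%$ of events were shared by qubits in one module, but only about $2\%$ by qubits in different modules. They suggested that the distributed erasure codes of Xu \emph{et al.}~\cite{Xu2022} would therefore preserve a quantum state. The analysis of those codes, however, takes the chips to fail independently, whereas the measured $2\%$ is some three orders of magnitude above chance. In addition, $41\%$ of the events in one module coincided with an event in the channel monitoring the router, on which any repair depends.

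More recent work has simulated distributed codes whose nodes fail with a fixed probability per round~\cite{Sutcliffe2026}, and has derived new no-cloning constraints on recovery from erasures~\cite{Alhejji2026}. It is also known that weak pair correlations can conceal rare global errors that limit a memory~\cite{Bagewadi2024}. To our knowledge, it has not been established how much protection follows from measured coincidence rates, or which code provides it.

Here we answer both questions exactly, for any number of modules and any set of bounds on their coincidence rates. We then give explicit optimal codes, show that they outperform every fixed code, and extend the guarantee to slow recovery and a router that is itself struck. The work is theoretical. It does not lower the physical coincidence rate of Ref.~\cite{Wu2025}; it replaces the qualitative conclusion drawn from that rate with the best possible quantitative one.

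\section{Theoretical setup}

\subsection{Physical model}
We consider a set $V$ of $N$ modules, linked by a router that stores no data. CRL events arrive as a Poisson process, independently of how the processor is operated. Each event resets all qubits in some set $S\subseteq V$ of modules, and may also disable the router. Events that erase exactly $S$ occur at a rate $\nu_S$. These rates are arbitrary, and so can describe single tracks, showers, or any other common cause. We write $\bar S=V\setminus S$.

The coincidence rate of a nonempty set $J$ of modules is
\begin{equation}
\kappa_J=\sum_{S\supseteq J}\nu_S .
\end{equation}
We suppose that we know only upper bounds $\kappa_J\le K_J$, for $J$ in some collection $\J$ that includes every single module. We call $\nu$ \emph{admissible} if it obeys these bounds. Our main example has $K_J=\lambda$ for single modules and $K_J=c\lambda$ for all pairs. For numerical values we take $\lambda=1/(144~\mathrm{s})$ and $c=0.02$ from Ref.~\cite{Wu2025}. Since that value of $c$ rests on a few counts in one pair of modules, these numbers are illustrative.

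As in Ref.~\cite{Xu2022}, we assume that an inner code in each module makes ordinary errors negligible and that every struck element is identified. Classical records are kept safely off the chips. We take repair to be instantaneous until Sec.~\ref{sec:router}.

\subsection{Storage scheme}
The memory holds a system of dimension $D=2^a$, maximally entangled with a noiseless reference. A protocol is \emph{heralded} if at time $T$ it either returns this state exactly or announces a loss. We write $P(T)$ for its probability of success, averaged over the events and over its own random choices. In general a protocol may measure, move, and re-encode the data in any way, in response to past events.

The protocols we construct are much simpler. A code is drawn at random once, at the start of the run, and is restored after each event. The basic code is the \emph{majority code} on $2m+1$ modules, which survives the erasure of any $m$ of them~\cite{Cleve1999}. Each module holds one share of dimension $D$. We take $D\ge\max(N,4)$, padding the stored system if needed; see Appendix~\ref{app:codes}.

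\section{Results}

\subsection{Optimal guaranteed lifetime}
We say that $S$ \emph{splits} $J$ if $J$ meets both $S$ and $\bar S$. Define
\begin{equation}
\begin{gathered}
\Gamma_*(K)=\max_{x\ge0}\ \sum_{S\subseteq V}x_S,\quad\text{subject to}\\
\sum_{S\text{ not splitting }J}x_S\le K_J\quad\text{for all }J\in\J .
\end{gathered}
\label{eq:lp}
\end{equation}
Our main result is that $1/\Gamma_*$ is exactly the lifetime that the data guarantee. First, there is a probability distribution over stabilizer codes, depending only on $K$, such that for every admissible $\nu$ and every $T$,
\begin{equation}
P(T)\ge e^{-\Gamma_*T}.
\label{eq:achieve}
\end{equation}
Second, there is an admissible $\nu$ for which every heralded protocol has
\begin{equation}
P(T)\le e^{-\Gamma_*T}.
\label{eq:converse}
\end{equation}
For the same $\nu$, every protocol, heralded or not, has entanglement fidelity
\begin{equation}
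F(T)\le \frac1D+\Big(1-\frac1D\Big)e^{-\Gamma_*T}.
\label{eq:fidelity}
\end{equation}
The proofs are in Appendix~\ref{app:main}. Equation~(\ref{eq:lp}) describes events that erase $S$ or $\bar S$ with equal probability, which by no-cloning destroy the state at least half of the time~\cite{Bennett1997}. The content of Eq.~(\ref{eq:achieve}) is that no admissible correlations are worse than these.

By linear programming duality,
\begin{equation}
\Gamma_*=\min_{y\ge0}\sum_{J\in\J}y_JK_J,
\label{eq:dual}
\end{equation}
where every $S$ must leave sets of total weight $\sum y_J\ge1$ unsplit. For pair data this is a maximum-cut condition. If the measured pairs form a planar graph with edge lengths $K_J$, then $\Gamma_*$ is the smaller of the least single-module bound and the length of the shortest odd cycle (Appendix~\ref{app:planar}). Nearest-neighbor data on a square array therefore guarantee no gain at all, since they cannot exclude checkerboard events.

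\subsection{Explicit codes\label{sec:explicit}}
Suppose that the $j$-fold coincidence rate, averaged over all sets of $j$ modules, is at most $K_j$, for some list of orders $j$ that includes $j=1$. Then the optimal loss rate is
\begin{equation}
\Gamma_*=\min_j A_{N,j}K_j,\qquad
A_{N,j}=\frac{\binom Nj}{\binom{\lfloor N/2\rfloor}{j}+\binom{\lceil N/2\rceil}{j}},
\label{eq:uniform}
\end{equation}
where orders $j>\lceil N/2\rceil$ are omitted. The value is the same if $K_j$ bounds each set separately. For large $N$, $A_{N,j}\to2^{j-1}$.

If the minimum falls at $j=1$, we store the state in one random module. Otherwise we set $h=\lfloor(N-1)/2\rfloor$, draw $m\in\{j-1,\dots,h\}$ with probability
\begin{equation}
w_m=A_{N,j}\,\frac{j(j-1)}{2m-j+1}\binom{2m-j+1}{m}\frac{(m!)^2}{(2m+1)!},
\label{eq:weights}
\end{equation}
and use the majority code on $2m+1$ uniformly chosen modules. Appendix~\ref{app:uniform} shows that this is optimal.

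For pair data and $N\ge3$, these formulas reduce to
\begin{equation}
\Gamma_*=\lambda\min\Big\{1,\Big(2+\frac1h\Big)c\Big\},\qquad
w_m=\frac{2+1/h}{4m^2-1}.
\label{eq:pair}
\end{equation}
With seven modules, we use three, five, or seven of them with probabilities $7/9$, $7/45$, and $1/15$, and the guaranteed loss rate is $7c\lambda/3$.

\begin{table}[tb]
\caption{\label{tab:compare}Exact worst-case loss rates and guaranteed lifetimes, for $\lambda=1/(144~\mathrm{s})$, $c=0.02$ for every pair, and instantaneous repair. The gain is relative to one module.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Loss rate & Gain & Lifetime\\
\hline
One module & $\lambda$ & 1 & 2.4 min\\
$[[7,1,3]]$ code~\cite{Xu2022} & $7c\lambda$ & 7.1 & 17 min\\
$[[4,1,2]]$ code~\cite{Xu2022} & $6c\lambda$ & 8.3 & 20 min\\
Majority code, 7 modules & $7c\lambda/2$ & 14.3 & 34 min\\
Best fixed code, any $N\ge3$ & $3c\lambda$ & 16.7 & 40 min\\
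\hline
Eq.~(\ref{eq:pair}), $N=5$ & $5c\lambda/2$ & 20 & 48 min\\
Eq.~(\ref{eq:pair}), $N=7$ & $7c\lambda/3$ & 21.4 & 51 min\\
Eq.~(\ref{eq:pair}), $N\to\infty$ & $2c\lambda$ & 25 & 60 min
\end{tabular}
\end{ruledtabular}
\end{table}

In Table~\ref{tab:compare} we compare this scheme with fixed codes, for which a loss is announced after any erasure that the code cannot correct exactly (Appendix~\ref{app:fixed}). On seven modules, the guaranteed lifetime is three times that of the $[[7,1,3]]$ code of Ref.~\cite{Xu2022}, while only $3.6$ modules are occupied on average. The random draw is essential: no fixed code of any size has a worst-case loss rate below $\lambda\min\{1,3c\}$.

These lifetimes are far shorter than those predicted for independent events. With the same $\lambda$ and a repair time $\tau=1$~ms, the estimate $7\lambda(8\lambda\tau)^2/2$ of Ref.~\cite{Xu2022} corresponds to about 400 years. The measured rates cannot support such an estimate. For example, they allow showers at a rate $4c\lambda$ that strike each module independently with probability $1/2$, and these limit every heralded protocol to a lifetime of one hour.

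\subsection{Router events and finite recovery time\label{sec:router}}
We now let each event be flagged within a time $\delta$, and let struck elements be usable again a time $t_d$ after the flag. We repair by teleporting the data into a verified encoded state~\cite{Knill2005}, as also considered in Ref.~\cite{Xu2022}. The router is used only to prepare that state and never acts on the data, so a router event can only delay the repair. If one attempt takes a time $t_a$, an event-free interval $\tau=\delta+t_d+2t_a$ completes the repair.

Let $\Lambda$ bound the total event rate, including the router, and let $\J$ contain all nonempty subsets of its members. Define
\begin{equation}
\tilde K_J=\sum_{\pi}|\pi|!\,\tau^{|\pi|-1}e^{|\pi|\Lambda\tau}\prod_{B\in\pi}K_B ,
\label{eq:tilde}
\end{equation}
where $\pi$ runs over the partitions of $J$ and $|\pi|$ is the number of blocks. We show in Appendix~\ref{app:repair} that the optimal random code for $\tilde K$ satisfies
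\begin{equation}
1-P(T)\le T\,\Gamma_*(\tilde K),
\label{eq:finite}
\end{equation}
whatever the correlations between the modules and the router. The $41\%$ coincidence found in Ref.~\cite{Wu2025} is thus no obstacle.

For pairs, Eq.~(\ref{eq:tilde}) gives $\tilde K_2=c\lambda e^{\Lambda\tau}+2\lambda^2\tau e^{2\Lambda\tau}$. As an example we take $N=7$ and $\tau=50$~ms, about eight times the longest mean recovery time in Ref.~\cite{Wu2025}. We assume a router event rate of $20\lambda$, roughly the ratio of the chip areas there. Then $\Lambda\tau<0.0094$ and $\tilde K_2<0.0209\lambda$, so $1/\Gamma_*$ falls only from 51 to 49 minutes.

\section{Discussion and Outlook}
We have found the exact lifetime that coincidence bounds guarantee for a modular memory, together with codes that reach it. Within the erasure model, this confirms the suggestion of Ref.~\cite{Wu2025} without assuming independent modules or a reliable router. It also shows that a uniform $2\%$ pair bound can guarantee a gain approaching $25$, and no more.

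Equation~(\ref{eq:uniform}) gives two routes to larger gains. The first uses the fact that only the average coincidence rate matters. If an event in a given module is shared on average by at most $\mu$ others, then $c$ may be replaced by $\mu/(N-1)$, and for fixed $\mu$ and fast repair the guaranteed lifetime grows linearly with $N$. The second is to measure triple coincidences. On seven modules these give a loss rate $7K_3$, which improves on the pair bound as soon as $K_3<c\lambda/3$. A bound of one coincidence per year for each triple would guarantee 52 days.

The guarantees concern the worst admissible case, and a fixed code of large distance can do much better when large events are known to be absent. Establishing their absence takes long monitoring or a trusted radiation model, since a run of length $T_{\rm obs}$ cannot exclude global events at a rate of order $1/T_{\rm obs}$. We have also optimized lifetime alone. The codes of Sec.~\ref{sec:explicit} need one share per module and two more during repair, but those for general $K$ may need many. Limited module capacity, unflagged events, and logical gates remain to be treated.

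\appendix

\section{Code constructions\label{app:codes}}
Here we recall the two known constructions that we need.

\subsection{Majority codes}
Choose distinct points $\alpha_1,\dots,\alpha_{2m+1}$ in the field with $D$ elements. Following Ref.~\cite{Cleve1999}, encode $|z\rangle$ as the uniform superposition of $|p(\alpha_1),\dots,p(\alpha_{2m+1})\rangle$ over polynomials $p$ of degree at most $m$ whose coefficient of degree $m$ is $z$. Any $m+1$ values of $p$ are in bijection with the list formed by $z$ and the other $m$ values. Applying this bijection to $m+1$ surviving shares yields $|z\rangle$, with all remaining registers in a state independent of $z$. The codewords are uniform superpositions over cosets of a binary linear code, so this is a Calderbank-Shor-Steane (CSS) code on qubits.

\subsection{General loss families\label{app:families}}
A \emph{loss family} $\F$ is a collection of subsets of $V$ that is closed under taking supersets and contains exactly one of each pair $S,\bar S$. In distributed computing these correspond to nondominated coteries~\cite{GarciaMolina1985,Ibaraki1993}. For each $\F$ there is a CSS code that corrects every erasure $S\notin\F$. This is a case of quantum secret sharing~\cite{Gottesman2000}; we include a short proof using the standard majority decomposition~\cite{Ibaraki1993}.

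The indicator of $\F$ is a monotone self-dual function $g$ of the bits $b_i$ that record whether $i\in S$. We use induction on the number of bits on which $g$ depends. If there are at most two, then $g=b_i$ for some $i$, and we store the state in module $i$. Otherwise let $g$ depend on $b_1,b_2,b_3$, and form $g_1,g_2,g_3$ by the respective substitutions $b_2\leftarrow b_1$, $b_3\leftarrow b_2$, and $b_1\leftarrow b_3$. Each $g_k$ is monotone and self-dual and depends on fewer bits.

If the three bits agree, every $g_k$ equals $g$. If not, one substitution changes nothing, one raises a bit, and one lowers a bit. In both cases $g$ is the majority of $g_1,g_2,g_3$. We encode in the three-share majority code, and then encode share $k$ in the code for $g_k$. When $g=0$, at least two shares can be recovered, and hence so can the state.

\section{Proof of the optimal lifetime\label{app:main}}
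Here we prove Eqs.~(\ref{eq:achieve})--(\ref{eq:fidelity}) and the rule for planar graphs.

\subsection{Attaining the bound}
Write $\nu(\F)=\sum_{S\in\F}\nu_S$. The code for $\F$ survives to time $T$ with probability at least $e^{-\nu(\F)T}$. Fix an admissible $\nu$, and let $\F$ minimize $\nu(\F)$ among loss families. For $J\in\J$ define
\begin{equation}
\F_J=\{S:S\supseteq J\}\cup\{S\in\F:S\cap J\ne\emptyset\}.
\end{equation}
This collection is closed under supersets. If $S$ splits $J$, it agrees with $\F$ on both $S$ and $\bar S$. Otherwise it contains exactly the one of $S,\bar S$ that includes $J$. Hence $\F_J$ is a loss family, and the inequality $\nu(\F)\le\nu(\F_J)$ reads
\begin{equation}
\sum_{S\in\F,\ S\cap J=\emptyset}\nu_S\ \le\sum_{S\notin\F,\ S\supseteq J}\nu_S .
\end{equation}
Adding to both sides the rates of all $S\in\F$ with $S\supseteq J$ gives
\begin{equation}
\sum_{S\in\F\text{ not splitting }J}\nu_S\le\kappa_J\le K_J .
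\end{equation}
The choice $x_S=\nu_S$ for $S\in\F$, and $x_S=0$ otherwise, is therefore feasible in Eq.~(\ref{eq:lp}). It follows that $\min_\F\nu(\F)\le\Gamma_*$ for every admissible $\nu$.

There are finitely many loss families, and none contains the empty set. The admissible vectors $(\nu_S)_{S\neq\emptyset}$ form a compact convex set, because each single-module rate is bounded. By von Neumann's minimax theorem, there is a single distribution over $\F$ with $\mathbb E\,\nu(\F)\le\Gamma_*$ for all admissible $\nu$. Jensen's inequality now gives
\begin{equation}
P(T)\ge\mathbb E\,e^{-\nu(\F)T}\ge e^{-\Gamma_*T}.
\label{eq:jensen}
\end{equation}

\subsection{Limit on all protocols\label{app:converse}}
Let $x$ be feasible in Eq.~(\ref{eq:lp}), with total $\Gamma$, and set $\nu_S=x_S+x_{\bar S}$. Then $\kappa_J$ is the left side of the constraint in Eq.~(\ref{eq:lp}), so $\nu$ is admissible. We generate its events by selecting each $S$ at the rate $2x_S$ and tossing a fair coin to erase either $S$ or $\bar S$. The number $n$ of selections up to time $T$ is Poisson with mean $2\Gamma T$, so $\mathbb E\,2^{-n}=e^{-\Gamma T}$.

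We iterate the cloning argument of Ref.~\cite{Bennett1997}. Fix the selection times and sets. At each selection, replace every existing processor by two. One receives the contents of $\bar S$, with the modules in $S$ reset and flagged. The other receives the contents of $S$, with $\bar S$ reset and flagged. Both receive the classical records and continue the protocol. This is a physical process with $2^n$ outputs. Each output, taken together with the reference, has exactly the state that the protocol produces for one sequence of coin tosses.

Let $\Phi_k$ project onto the maximally entangled state of the reference and output $k$, so that $\|\Phi_k\Phi_l\|=1/D$ for $k\ne l$. The sum $\sum_k\Phi_k$ has the same norm as the block matrix with entries $\Phi_k\Phi_l$, which is at most $1+(2^n-1)/D$. The fidelity averaged over the coins is thus at most $1/D+(1-1/D)2^{-n}$.

In a heralded protocol, output $k$ lies in the range of $\Phi_k$ whenever it reports success. The ranges of $\Phi_k$ and $\Phi_l$ have no nonzero vector in common, so two outputs never both report success. The success probability averaged over the coins is thus at most $2^{-n}$.

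Averaging over the selections, with $\Gamma=\Gamma_*$, proves Eqs.~(\ref{eq:converse}) and (\ref{eq:fidelity}). The argument is unchanged if further independent events are added, since we may condition on them too.

\subsection{Planar graphs\label{app:planar}}
Let $\ell$ be the smaller of the least single-module bound and the shortest odd-cycle length. Every $S$ leaves each single module, and at least one edge of each odd cycle, unsplit. Equation~(\ref{eq:dual}) then gives $\Gamma_*\le\ell$.

For the reverse inequality, take $\ell>0$. Planar graphs are weakly bipartite~\cite{Guenin2001}: a nonnegative edge vector with sum at least one on every odd cycle dominates a convex combination of indicators of edge sets whose removal leaves a bipartite graph. Each such edge set contains all the edges left unsplit by some $S$. Applying this to $K/\ell$, and multiplying the convex weights by $\ell$, gives a feasible $x$ with total $\ell$.

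\section{Uniform coincidence bounds}
Here we derive Eqs.~(\ref{eq:uniform}) and (\ref{eq:weights}) and the entries of Table~\ref{tab:compare}.

\subsection{Random majority codes\label{app:uniform}}
Write $Z=\binom{\lfloor N/2\rfloor}{j}+\binom{\lceil N/2\rceil}{j}$. A uniformly random set of $\lfloor N/2\rfloor$ modules leaves a given set of size $j$ unsplit with probability $Z/\binom Nj$. Spreading a total $\min_jA_{N,j}K_j$ evenly over these sets is therefore feasible in Eq.~(\ref{eq:lp}). By Appendix~\ref{app:converse}, no protocol guarantees a smaller loss rate. For pair data with $A_{N,2}c\le1$, adding single-module events makes the rates exactly $\lambda$ and $c\lambda$, so exact knowledge of both would not help.

It remains to show that the rate $A_{N,j}K_j$ is attained, which is immediate for $j=1$. Let $r=j-1\ge1$ and $M=N-1$, and write $(u)_r=u(u-1)\cdots(u-r+1)$. By the ballot theorem~\cite{Feller1968}, the number of $\pm1$ sequences of length $2m$ that begin with $r$ plus signs, and whose partial sums first return to zero at step $2m$, is
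\begin{equation}
B_{m,r}=\frac{r}{2m-r}\binom{2m-r}{m}.
\end{equation}
Arrange $u$ plus signs and $v=M-u\ge u$ minus signs in random order. If the first $r$ signs are plus, the partial sums must later return to zero. Sorting by the time $2m$ of the first return gives
\begin{equation}
\frac{(\min\{u,v\})_r}{(M)_r}=\sum_{m=r}^{h}B_{m,r}\frac{(u)_m(v)_m}{(M)_{2m}},
\label{eq:ballot}
\end{equation}
which by symmetry also holds for $u>v$.

Let $f_m(s)$ be the probability that a given set of $s$ modules contains a majority of $2m+1$ randomly chosen ones. Adding a module to a set of size $u$ creates such a majority exactly when that module is chosen along with $m$ of the $u$ and $m$ of the other $v$. Hence
\begin{equation}
\begin{aligned}
f_m(u+1)-f_m(u)&=\binom um\binom vm\Big/\binom{N}{2m+1}\\
&=\frac{(2m+1)!}{N(m!)^2}\,\frac{(u)_m(v)_m}{(M)_{2m}} .
\end{aligned}
\label{eq:pivot}
\end{equation}
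Equation~(\ref{eq:weights}) states that $w_m=jA_{N,j}B_{m,r}(m!)^2/(2m+1)!$. Put $f=\sum_mw_mf_m$. Using Eqs.~(\ref{eq:ballot}) and (\ref{eq:pivot}), $j\binom Nj=N\binom Mr$, and $f(0)=0$, we obtain
\begin{equation}
f(s)=\frac1Z\sum_{u=0}^{s-1}\binom{\min\{u,M-u\}}{r}\le\frac1Z\binom sj .
\end{equation}
At $s=N$, the first $\lceil N/2\rceil$ terms add to $\binom{\lceil N/2\rceil}{j}$ and the rest to $\binom{\lfloor N/2\rfloor}{j}$. Thus $\sum_mw_m=f(N)=1$, and the weights are probabilities. The mean loss rate is
\begin{equation}
\sum_S\nu_Sf(|S|)\le\frac1Z\sum_{|J|=j}\kappa_J\le A_{N,j}K_j,
\end{equation}
and Jensen's inequality completes the proof as in Eq.~(\ref{eq:jensen}).

In learning theory, the error of a fixed majority vote is known to be at most four times the mean joint error of pairs~\cite{Masegosa2020}, and votes over random samples have also been studied~\cite{Lacasse2010}. Randomizing the sample size as above replaces the factor four by the optimal $2+1/h$.

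\subsection{Fixed codes\label{app:fixed}}
The worst-case loss rate of a fixed code is the largest total rate of its uncorrectable sets over admissible $\nu$. By duality this equals the minimum of $\lambda(Y_1+cY_2)$. Here $Y_1$ and $Y_2$ are the totals of nonnegative weights on modules and on pairs, chosen so that every uncorrectable set contains weight at least one.

Take a maximum cut $(S,\bar S)$ for the pair weights. Each module has at least as much weight crossing the cut as on its own side, or moving it would enlarge the cut. The cut weight is therefore at least twice the pair weight inside either side, so each side contains at most $Y_2/3$. This is the elementary judicious partition bound~\cite{Bollobas1993}. By no-cloning one of the two sides is uncorrectable, so $Y_1+Y_2/3\ge1$. The loss rate is then at least $\lambda\min\{1,3c\}$.

For the majority code, every uncorrectable set contains at least $\binom{m+1}{2}$ of the $\binom{2m+1}{2}$ pairs. The loss rate is at most $2(2m+1)c\lambda/(m+1)$, with equality for uniformly random events of size $m+1$. This gives $3c\lambda$ for $m=1$ and $7c\lambda/2$ for $m=3$.

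For the $[[4,1,2]]$ code with stabilizers $XXXX$, $ZZII$, and $IIZZ$, the minimal uncorrectable sets are the six pairs. For the $[[7,1,3]]$ code they are the seven lines of the Fano plane. Each minimal set is erased at a rate at most $c\lambda$. In both codes each pair lies in exactly one minimal set, so all the minimal sets may occur as separate events at that rate. The worst cases are thus $6c\lambda$ and $7c\lambda$. All these examples respect the single-module bound when $c\le1/3$.

\section{Finite repair time\label{app:repair}}
Here we specify the repair sequence and prove Eq.~(\ref{eq:finite}).

\subsection{Repair sequence}
An attempt begins whenever the data carry a flagged erasure, no attempt is running, and a time $t_d$ has passed since the latest flag. It has four steps.
\begin{enumerate}
\item Use the router to prepare two fresh code blocks in an encoded maximally entangled state, leaving the data untouched.
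\item Disconnect the router and wait for $\delta$. Abandon the attempt if any flag has arrived since it began.
\item Within each module, perform Bell measurements between the data and the first fresh block.
\item Wait for $\delta$. Let $E$ contain the modules whose data were already erased and those flagged during the attempt. Compute the Pauli frame of the second fresh block from the outcomes outside $E$. This block now holds the data.
\end{enumerate}
Step 2 ensures that an accepted state was prepared without error. Later operations are local to modules and cannot spread an erasure. If $E$ is correctable, each logical $X$ and $Z$ operator of a CSS code has a representative of the same type supported outside $E$~\cite{Bravyi2009}. The outcomes outside $E$ then determine the logical Bell outcome, whatever happened to the measured shares in $E$. The new block is erased only on modules struck since step 1.

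After an event, any attempt that it disturbs ends within $\delta+t_a$. If no further event occurs, a clean attempt, if needed, starts within $\delta+\max(t_d,t_a)$ and ends within $\tau$. Define a \emph{cluster} as a maximal sequence of events with gaps shorter than $\tau$, counting events that strike only the router. Let $U$ be the set of modules struck in a cluster. Then $E\subseteq U$ throughout, so if $U\notin\F$ the code is fully restored before the next cluster.

\subsection{Cluster statistics}
Since Eq.~(\ref{eq:tilde}) increases with $\Lambda$, we may take $\Lambda$ to be the actual total rate. Starting from any event, the number $L\ge1$ of events up to the next gap of length $\tau$ is geometric, with continuation probability $q=1-e^{-\Lambda\tau}$. Its factorial moments are
\begin{equation}
\mathbb E\,(L)_b=\frac{b!\,q^{b-1}}{(1-q)^b}\le b!\,(\Lambda\tau)^{b-1}e^{b\Lambda\tau}.
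\end{equation}
The sets struck by these events are independent of one another and of $L$, and each contains a given set $B$ with probability $\kappa_B/\Lambda$. Let $\tilde\nu_U$ be $\Lambda$ times the probability that their union is $U$.

If the union contains $J$, then the blocks of some partition $\pi$ of $J$ are contained in distinct events. A union bound gives
\begin{equation}
\sum_{U\supseteq J}\tilde\nu_U\le\Lambda\sum_\pi\mathbb E\,(L)_{|\pi|}\prod_{B\in\pi}\frac{\kappa_B}{\Lambda}\le\tilde K_J ,
\end{equation}
so $\tilde\nu$ is admissible for $\tilde K$. A loss requires a cluster that starts in $[0,T]$ and has $U\in\F$. Counting every event as a possible start, the expected number of such clusters is at most $T\tilde\nu(\F)$. The optimal distribution of codes for $\tilde K$ has $\mathbb E\,\tilde\nu(\F)\le\Gamma_*(\tilde K)$, which proves Eq.~(\ref{eq:finite}).

\begin{thebibliography}{99}
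\bibitem{Wilen2021} C. D. Wilen \emph{et al.}, Nature \textbf{594}, 369 (2021).
\bibitem{McEwen2022} M. McEwen \emph{et al.}, Nat. Phys. \textbf{18}, 107 (2022).
\bibitem{McEwen2024} M. McEwen \emph{et al.}, Phys. Rev. Lett. \textbf{133}, 240601 (2024).
\bibitem{Kurilovich2026} V. D. Kurilovich \emph{et al.}, Phys. Rev. X \textbf{16}, 021025 (2026).
\bibitem{Wu2025} X. Wu, Y. J. Joshi, \emph{et al.}, Mitigating cosmic-ray-like correlated events with a modular quantum processor, Phys. Rev. Applied \textbf{24}, 044022 (2025), arXiv:2505.15919.
\bibitem{Xu2022} Q. Xu, A. Seif, \emph{et al.}, Distributed quantum error correction for chip-level catastrophic errors, Phys. Rev. Lett. \textbf{129}, 240502 (2022).
\bibitem{Sutcliffe2026} E. Sutcliffe and C. M. Westoby, Tolerating device failure in distributed quantum computing, arXiv:2605.11088.
\bibitem{Alhejji2026} M. A. Alhejji, N. Lordi, O. Baraskar, A. Shlosberg, and E. Knill, Constraints on recovering quantum information after erasure, arXiv:2607.17319.
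\bibitem{Bagewadi2024} S. Bagewadi and A. Chatterjee, Effect of correlated errors on quantum memory, arXiv:2408.08786.
\bibitem{Cleve1999} R. Cleve, D. Gottesman, and H.-K. Lo, Phys. Rev. Lett. \textbf{83}, 648 (1999).
\bibitem{Bennett1997} C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, Phys. Rev. Lett. \textbf{78}, 3217 (1997).
\bibitem{Knill2005} E. Knill, Phys. Rev. A \textbf{71}, 042322 (2005).
\bibitem{GarciaMolina1985} H. Garcia-Molina and D. Barbara, J. ACM \textbf{32}, 841 (1985).
\bibitem{Ibaraki1993} T. Ibaraki and T. Kameda, IEEE Trans. Parallel Distrib. Syst. \textbf{4}, 779 (1993).
\bibitem{Gottesman2000} D. Gottesman, Phys. Rev. A \textbf{61}, 042311 (2000).
\bibitem{Guenin2001} B. Guenin, A characterization of weakly bipartite graphs, J. Combin. Theory Ser. B \textbf{83}, 112 (2001), and references therein.
\bibitem{Feller1968} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, 3rd ed., Vol.~1 (Wiley, New York, 1968), Chap.~III.
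\bibitem{Masegosa2020} A. R. Masegosa, S. S. Lorenzen, C. Igel, and Y. Seldin, Second order PAC-Bayesian bounds for the weighted majority vote, arXiv:2007.13532.
\bibitem{Lacasse2010} A. Lacasse, F. Laviolette, M. Marchand, and F. Turgeon-Boutin, Learning with randomized majority votes, in \emph{Proceedings of ECML PKDD} (2010).
\bibitem{Bollobas1993} B. Bollob\'as and A. D. Scott, Judicious partitions of graphs, Period. Math. Hungar. \textbf{26}, 125 (1993).
\bibitem{Bravyi2009} S. Bravyi and B. Terhal, New J. Phys. \textbf{11}, 043029 (2009).
\end{thebibliography}
\end{document}
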